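\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\cit{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gcan}{\Gamma^{\mathrm{can}}}
\newcommand{\qed}{\hfill~~\mbox{$\Box$}}
\newenvironment{proof}{\smallskip\noindent{\bf Proof.~}}{\qed\bigskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A direct construction of Douai's canonical Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Introduction}\end{center}

In [Do], Douai attaches a canonical Frobenius manifold to a convenient and nondegenerate Laurent polynomial $f$ on $U=(\cit^*)^n$. He applies the unfolding theorem of Hertling and Manin [HeMa] to a subdiagram deformation of $f$, and then shows that the outcome is the same for all admissible deformations. We give a shorter proof, in which the Frobenius manifold is written down before any subdiagram deformation is chosen.

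Here is the setting. Let $A_f$ be the Jacobi algebra of $f$, of dimension $\mu$. Let $W$ be the space of {\em subdiagram} Laurent polynomials, those whose exponents are interior to the Newton polyhedron of $f$, and let $\nu=\dim W$. A {\em lattice} in $A_f$ is a family $g_1,\dots,g_r\in W$ which generates the algebra $A_f$. As in [Do, section 6], we take the $g_i$ linearly independent. The Brieskorn lattice of
$$F=f+x_1g_1+\cdots+x_rg_r$$
gives a Frobenius type structure on $\cit^r$. The construction of Hertling and Manin takes a universal deformation of this structure and carries it to the tangent bundle of the base, using the class of the volume form $du/u$.\\

\noindent{\bf Theorem 1} ([Do, Theorem 1]){\bf .} {\em Let $f$ be convenient and nondegenerate, and suppose that $A_f$ has a lattice. For every lattice, the construction of Hertling and Manin applies and gives a Frobenius structure on $(\cit^\mu,0)$. The structures given by any two lattices are isomorphic.}\\

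The proof has three steps.
\begin{enumerate}
\item Multiplication by $e^{-(F-f)/\theta}$ and a recursion on the order in $x$ attach a formal Frobenius type structure to {\em every} deformation $F$, subdiagram or not. For a miniversal deformation, this is a formal Frobenius manifold.
\item If $F$ is subdiagram, $(F-f)/\theta$ has negative Newton degree. The recursion then stops, and its result is Douai's Frobenius type structure.
\item Given a lattice, the formal manifold of step 1 and the output of the construction of Hertling and Manin solve the same Cauchy--Kovalevskaya problem. So the former converges, and the two agree.
\end{enumerate}
The method also gives the global statement. Let $W^\circ$ be the set of $a\in W$ such that $A_{f+a}$ has a lattice, and put $\rho_a(x,y)=(x+a,y)$.\\

\noindent{\bf Theorem 2.} {\em Under the assumptions of Theorem 1, $W^\circ$ is Zariski open in $W$, and the canonical Frobenius structure of $f$ extends to a neighbourhood of $W^\circ\times\{0\}$ in $W\times\cit^{\mu-\nu}$. For $a\in W^\circ$, the germ at the origin of its pull-back by $\rho_a$ is isomorphic to the canonical Frobenius structure of $f+a$.}\\

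\noindent This covers every $f+a$ to which Theorem 1 attaches a structure, hence both parts of [Do, Theorem 2]. The global generation hypothesis made there is not needed (see Remark \ref{rem}).

The proof in [Do], whose route is also the one surveyed in [Sab3], rests on two substantial results. One is the solution of the Birkhoff problem in subdiagram families [D], which uses the Malgrange--Kashiwara filtration with parameters, the parallel transport of an opposite filtration and a change of gauge. The other is the existence theorem of [HeMa], with its inductive check of integrability and its extension of the pairing. We use neither. We also do without the comparison of maximal deformations and the good deformations of [Do], and without the analysis of the universal unfolding in [DoSa]. The facts quoted for Theorem 1 are listed in section \ref{data}. They are the initial data of the single polynomial $f$, which are needed to state the theorem, Kouchnirenko's division theorem, and the horizontality of K. Saito's higher residue pairing.

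The tools are not new. Step 1 adapts the exponential method of Barannikov [B] and of Li, Li and Saito [LLS]. The version closest to ours is M. Saito's [Sai2, 1.3 and 1.4], for germs of singularities, and toric versions are in [CCIT] and [CMW]. That $(F-f)/\theta$ lowers the Newton filtration is observed in [D, Proposition 2.3.1]. The equation in step 3 is taken from the proof of [HeMa, Lemma 2.9], and its idea goes back to [KM]. Our contribution is to combine them so that the recursion of step 1 does the work of both existence theorems.

Sections 1 and 2 express Frobenius type structures by a single matrix and contain the lemma behind step 3. Steps 1 and 2 are in section 3, and the two theorems are proved in section 4.\\

\noindent{\em Notations.} We write $K=\cit[u_1^{\pm1},\dots,u_n^{\pm1}]$, $\xi_j=u_j\partial/\partial u_j$, $A_f=K/(\xi_1f,\dots,\xi_nf)$, $\partial_i=\partial/\partial x_i$ and $\tau=\theta^{-1}$. A function $h$ stands for the form $h\,du/u$, where $du/u=du_1/u_1\wedge\cdots\wedge du_n/u_n$. The word {\em order} refers to the parameters, and {\em degree} to the Newton degree.

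\section{Frobenius type structure}

\subsection{Matrix potentials}\label{pot}

Fix a vector space $E$ of dimension $\mu$, a nondegenerate symmetric bilinear form $\eta$ on $E$, and endomorphisms $B_0$, $B_\infty$ whose adjoints satisfy $B_0^*=B_0$ and $B_\infty+B_\infty^*=n\,\mathrm{Id}$.

A Frobenius type structure on $(\cit^r,0)$ with fibre $(E,B_0,B_\infty,\eta)$ at the origin is a flat bundle with a Higgs field $\sum C_i\,dx_i$, endomorphisms $R_0$, $R_\infty$ and a metric. In the flat trivialization, $R_\infty$ and the metric are the constants $B_\infty$ and $\eta$. The remaining axioms say that $C_1,\dots,C_r,R_0$ are self-adjoint, commute, and satisfy
$$\partial_iC_j=\partial_jC_i,\qquad \partial_iR_0=[B_\infty,C_i]-C_i,\qquad R_0(0)=B_0.$$
We integrate these equations, as in [HeMa, Remark 2.10], where this is credited to Sabbah.

\begin{definition}\label{defpot}
A {\em matrix potential} is a series $\Gamma\in\End(E)[[x]]$ such that $\Gamma(0)=0$, $\Gamma^*=\Gamma$, and the matrices
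$$\partial_1\Gamma,\ \dots,\ \partial_r\Gamma,\qquad R_\Gamma:=B_0+[B_\infty,\Gamma]-\Gamma$$
commute with each other.
\end{definition}

Through $C_i=\partial_i\Gamma$ and $R_0=R_\Gamma$, convergent matrix potentials are the same thing as germs of Frobenius type structures with the given fibre.

\subsection{Deformations}

The pull-back of $\Gamma$ by a map $\phi$ with $\phi(0)=0$ is the matrix potential $\Gamma\circ\phi$. A {\em deformation} of $\Gamma$ is a matrix potential $\tilde\Gamma(x,y)$ with $\tilde\Gamma(x,0)=\Gamma(x)$. A convergent deformation is {\em universal} if every convergent deformation is its pull-back by a unique holomorphic map restricting to the identity on $y=0$.

\section{Hertling and Manin's construction}

\subsection{Pre-primitive forms}

Fix $\omega\in E$ with $B_\infty\omega=0$. It defines a flat homogeneous section. The {\em primitive map} of $\Gamma$ is the $E$-valued series
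$$\chi_\Gamma=-\Gamma\omega,$$
with the sign chosen so that $d\chi_\Gamma$ is the period map. One calls $\omega$ {\em pre-primitive} if the following conditions hold.
\begin{itemize}
\item[(IC)] $d\chi_\Gamma(0)$ is injective.
\item[(GC)] $\omega$ is a cyclic vector for the algebra generated by $B_0$ and the $\partial_i\Gamma(0)$.
\end{itemize}

Suppose that $\Gamma$ converges and that $\chi_\Gamma$ is invertible. Taking $\chi_\Gamma$ as a coordinate, we identify the base with $(E,0)$. The period map then gives the Frobenius structure ([Sab, VII.3.6]) with
\begin{equation}\label{frob}
\text{product } v\star w=-(\partial_v\Gamma)w,\quad \text{metric }\eta,\quad \text{unit }\omega,\quad \text{Euler field }R_\Gamma\omega .
\end{equation}
The construction of Hertling and Manin applies this to a universal deformation of a structure for which $\omega$ is pre-primitive. In our situation, we shall prove that universal deformations exist and that their primitive maps are invertible.

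\subsection{Uniqueness and convergence of deformations}

\begin{lemma}\label{CK}
Let $\Gamma$ be a matrix potential satisfying {\em (GC)}.\\
$1)$ A deformation $\tilde\Gamma$ of $\Gamma$ is determined by its primitive map $\chi$.\\
$2)$ If $\Gamma$ and $\chi$ converge, so does $\tilde\Gamma$.
\end{lemma}

\begin{proof}
By (GC), there are monomials $M_1,\dots,M_\mu$ in $\partial_1\tilde\Gamma,\dots,\partial_r\tilde\Gamma,R_{\tilde\Gamma}$ such that the $M_k\omega$ form a basis of $E$ at the origin. Their exponents can be chosen in terms of $\Gamma$ alone. Since $\partial_{y_j}\tilde\Gamma$ commutes with $M_k$, it sends $M_k\omega$ to $-M_k\partial_{y_j}\chi$. Writing matrices by columns, we get
\begin{equation}\label{evol}
\partial_{y_j}\tilde\Gamma=-\big(M_1\partial_{y_j}\chi\,|\cdots|\,M_\mu\partial_{y_j}\chi\big)\big(M_1\omega\,|\cdots|\,M_\mu\omega\big)^{-1}.
\end{equation}
The right-hand side contains no $y$-derivative of $\tilde\Gamma$. Given $\chi$, the class of $\tilde\Gamma$ modulo $(y)^k$ therefore determines its class modulo $(y)^{k+1}$. This gives 1).

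If $\chi$ converges, the right-hand side of (\ref{evol}) is a holomorphic function of $(x,y,\tilde\Gamma,\partial_x\tilde\Gamma)$ near its initial value. Let $\tilde\Gamma_j$ be the restriction of $\tilde\Gamma$ to $y_{j+1}=y_{j+2}=\cdots=0$. It is the unique formal solution of the $j$-th equation (\ref{evol}) equal to $\tilde\Gamma_{j-1}$ on $y_j=0$. By the Cauchy--Kovalevskaya theorem, it converges if $\tilde\Gamma_{j-1}$ does. As $\tilde\Gamma_0=\Gamma$, this gives 2).
\end{proof}

\section{Frobenius type structures and Laurent polynomials}

From now on $f$ is convenient and nondegenerate. That is, $0$ is interior to its Newton polyhedron $\Delta$, and for each proper face $\sigma$ the $\xi_jf_\sigma$ have no common zero in $U$, where $f_\sigma$ is the part of $f$ supported on $\sigma$.

\subsection{The initial data}\label{data}

Put $\deg u^p=\min\{\alpha\geq0\,|\,p\in\alpha\Delta\}$ and $\deg(u^p\theta^k)=\deg u^p+k$. Parameters have degree $0$, and the degree of a sum of monomials is the largest of their degrees. Convexity gives $\deg(hh')\leq\deg h+\deg h'$. We have $W=\{g\in K\,|\,\deg g<1\}$, and we fix $\delta>0$ such that $\deg\leq1-\delta$ on $W$.

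Let $D_j=\xi_jf-\theta\xi_j$. The Brieskorn lattice and the Gauss--Manin system of $f$ are
$$G_0^o=K[\theta]\Big/\sum_jD_jK[\theta],\qquad G^o=G_0^o\otimes_{\cit[\theta]}\cit[\theta,\tau].$$
We write $[h]$ for the class of $h$ in $G^o$. The operator $T=\theta^2\nabla_\theta$ on $G^o$ is induced by $\theta^2\partial_\theta+f$. For a deformation $F=f+\sum x_ig_i$ with $g_i\in K$, we put
$$D_j^F=\xi_jF-\theta\xi_j,\qquad \nabla_i=\partial_i-\tau g_i.$$

As in [Do], we start from M. Saito's canonical solution $\varepsilon=(\varepsilon_1,\dots,\varepsilon_\mu)$ of the Birkhoff problem for $f$. It is a $\cit[\theta]$-basis of $G_0^o$. If $E$ is its span over $\cit$, we thus have $G_0^o=E[\theta]$, $G^o=E[\theta,\tau]$ and $E\simeq G_0^o/\theta G_0^o=A_f$. We use the following known facts.

\begin{itemize}
\item[(A)] ([Sai], [DoSa, Appendix B and 4.d].) There are $B_0$, $B_\infty$, $\eta$ as in section \ref{pot} such that $T$ and the duality $S$ of $G^o$ are given by
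$$T=\theta^2\partial_\theta+B_0+\theta B_\infty,\qquad S(v,w)=\theta^n\eta\big(v(\theta),w(-\theta)\big).$$
Moreover $B_\infty\varepsilon_i=\alpha_i\varepsilon_i$ with $\alpha_i\geq\alpha_1=0$, and $\omega:=\varepsilon_1=[1]$.

\item[(B)] ([DoSa, Theorem 4.5 and Appendix B].) Put $\deg(\theta^k\varepsilon_i)=k+\alpha_i$. The elements of $E[\theta]$ of degree $\leq\alpha$ are exactly the classes of the elements of $K[\theta]$ of degree $\leq\alpha$.

\item[(C)] ([K], [DoSa, Lemma 4.6].) An element of degree $\leq\alpha$ of the ideal $(\xi_1f,\dots,\xi_nf)$ can be written $\sum b_j\xi_jf$ with $\deg b_j\leq\alpha-1$. In particular, $W\to A_f$ is injective.

\item[(D)] ([KSai], [Sai, 2.7], [Sab2, section 11].) Up to a constant, $S$ is the sum of the higher residue pairings at the critical points of $f$, and these extend horizontally to any unfolding. So for every $F$ there is a pairing $S_F$ on $K[\theta,\tau][[x]]$, with values in $\cit((\theta))[[x]]$ and sesquilinear in $\theta$, which induces $S$ at $x=0$ and satisfies
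$$\partial_iS_F(h,h')=S_F(\nabla_ih,h')+S_F(h,\nabla_ih').$$
On $K[\theta][[x]]$ its values lie in $\theta^n\cit[[\theta,x]]$, and the coefficient of $\theta^n$ is Grothendieck's residue pairing.
\end{itemize}

\subsection{The matrix potential of an arbitrary deformation}

Let $F=f+g$ with $g=\sum x_ig_i$, where the $g_i\in K$ are arbitrary. Define
$$\Pi:K[\theta,\tau][[x]]\longrightarrow E[\theta,\tau][[x]],\qquad \Pi h=[e^{-\tau g}h],$$
the exponential being expanded in powers of $x$. The Leibniz rule gives
\begin{equation}\label{inter}
\Pi D_j^F=0,\qquad \Pi\nabla_i=\partial_i\Pi,\qquad \Pi(\theta^2\partial_\theta+F)=T\,\Pi .
\end{equation}
Hence $\Lambda:=\Pi\big(K[\theta][[x]]\big)$ is a $\cit[\theta][[x]]$-module stable under $\theta\partial_i$ and $T$. Let $v\mapsto v_+$ be the projection which deletes the positive powers of $\tau$.

\begin{lemma}\label{split}
The map $v\mapsto v_+$ is a bijection from $\Lambda$ onto $E[\theta][[x]]$.
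\end{lemma}

\begin{proof}
If $h\in K[\theta][[x]]$ has order $\geq k$, then $(\Pi h)_+\equiv[h]$ modulo $(x)^{k+1}$. Surjectivity follows by successive approximation.

Suppose that $v=\Pi h$, with $v_+=0$ and $h$ of order $\geq k$. The term of order $k$ of $h$ has class zero, so it equals $\sum D_jb_j$ with $b_j\in K[\theta,x]$ homogeneous of order $k$. Then $h-\sum D_j^Fb_j$ has order $\geq k+1$, and its image under $\Pi$ is still $v$. By induction $v$ has order $\geq k$ for all $k$, so $v=0$.
\end{proof}

There is therefore a unique matrix
$$L=\mathrm{Id}+\tau\,\Gamma_F+O(\tau^2)\ \in\ \End(E)[\tau][[x]]$$
whose columns $L\varepsilon_i$ lie in $\Lambda$. This defines $\Gamma_F$, and we put $\chi_F=-\Gamma_F\omega$. At $x=0$ we have $L=\mathrm{Id}$, so $L$ is invertible and $\Gamma_F(0)=0$. By uniqueness, {\em the formation of $\Gamma_F$ commutes with linear substitutions of the parameters}.

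\begin{proposition}\label{formal}
$\Gamma_F$ is a matrix potential. On $E=A_f$, the endomorphisms $-\partial_i\Gamma_F(0)$ and $B_0$ are the multiplications by $g_i$ and by $f$.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma_F$. We have
\begin{equation}\label{conn}
\theta\,\partial_iL=L\,\partial_i\Gamma,\qquad TL=L\,(R_\Gamma+\theta B_\infty).
\end{equation}
Indeed, all four matrices have their columns in $\Lambda$, so by Lemma \ref{split} it suffices to compare their projections. These are $\partial_i\Gamma$ on both sides of the first equation, and $B_0+B_\infty\Gamma-\Gamma+\theta B_\infty$ on both sides of the second.

By (\ref{conn}), conjugation by $L$ turns the commuting operators $\partial_i$ and $T$ into
\begin{equation}\label{normal}
\partial_i+\tau\,\partial_i\Gamma\qquad\text{and}\qquad\theta^2\partial_\theta+R_\Gamma+\theta B_\infty .
\end{equation}
The highest powers of $\tau$ in their commutators give $[\partial_i\Gamma,\partial_j\Gamma]=0$ and $[\partial_i\Gamma,R_\Gamma]=0$.

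The pairings $S_F(h,h')$ and $S(\Pi h,\Pi h')$ agree at $x=0$ for all $h,h'$. By (D) and (\ref{inter}) they obey the same rule of differentiation, so all their derivatives agree at $x=0$ and they are equal. For $v,w\in E$, write $Lv=\Pi h$ and $Lw=\Pi h'$ with $h,h'\in K[\theta][[x]]$. Then
\begin{equation}\label{pair}
\theta^{-n}S_F(h,h')=\eta\big(L(\tau)v,L(-\tau)w\big)=\eta(v,w),
\end{equation}
where the second equality holds because the left-hand side contains no positive power of $\tau$. The coefficient of $\tau$ gives $\Gamma^*=\Gamma$.

Finally, $[h(0)]=v$ and $L(\partial_i\Gamma)v=\Pi(\theta\partial_ih-g_ih)$. At $x=0$ and modulo $\theta$, this reads $\partial_i\Gamma(0)v=-g_iv$ in $A_f$. The assertion on $B_0$ is the formula for $T$ taken modulo $\theta$.
\end{proof}

\subsection{The canonical Frobenius type structure of a subdiagram deformation}

Assume now that $g_1,\dots,g_r\in W$. The Brieskorn lattice of $F$ is $G_0=K[\theta,x]/\sum D_j^FK[\theta,x]$, and its connection is given by the $\nabla_i$ and $\theta^2\partial_\theta+F$.

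\begin{proposition}\label{sub}
$1)$ There are polynomials $e_1=1,e_2,\dots,e_\mu\in K[\theta,x]$ with $\Pi e_i=L\varepsilon_i$. The matrix $\Gamma_F$ is polynomial in $x$.\\
$2)$ The $e_i$ form a $\cit[\theta,x]$-basis of $G_0$, in which the connection is {\em (\ref{normal})}. It is the only basis extending $\varepsilon$ in which each $\nabla_i$ has a matrix of the form $\tau C_i(x)$.
\end{proposition}

\begin{proof}
1) Write $e_i=\sum_ke_{i,k}$, with $e_{i,k}$ homogeneous of order $k$. The equation $(\Pi e_i)_+=\varepsilon_i$ is the recursion
$$[e_{i,0}]=\varepsilon_i,\qquad [e_{i,k}]=-\sum_{m=1}^k\Big[\frac{(-\tau g)^m}{m!}\,e_{i,k-m}\Big]_+ .$$
Since $\deg(\tau g)\leq-\delta$, (B) allows us to solve it with $e_{1,0}=1$ and
$$\deg e_{i,k}\leq\alpha_i-k\delta .$$
Nonzero elements of $K[\theta]$ have degree $\geq0$, so $e_{i,k}=0$ for $k>\alpha_i/\delta$. In particular $e_1=1$. The term of order $k$ of $\Pi e_i$ also has degree $\leq\alpha_i-k\delta$, whereas $\deg(\tau\varepsilon_j)\geq-1$. So only finitely many $k$ contribute to $\Gamma_F$.

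2) The $e_i$ generate $G_0$ by the usual division argument (compare [D, Lemme 2.1.1]). Let $h\in K$ have degree $\alpha$. By (B) taken modulo $\theta$, and by (C),
$$h=\sum_{\alpha_i\leq\alpha}c_i\,e_i|_{x=\theta=0}+\sum_jb_j\xi_jf,\qquad c_i\in\cit,\quad\deg b_j\leq\alpha-1 .$$
Then $h-\sum c_ie_i-\sum D_j^Fb_j$ is a $\cit[\theta,x]$-combination of elements of $K$ of degree $<\alpha$. The degrees occurring in $K$ are nonnegative rationals with bounded denominators, so induction on $\alpha$ applies.

By (\ref{inter}), $\Pi$ is defined on $G_0$ and respects the connections. It sends the $e_i$ to the columns of the invertible matrix $L$. Hence the $e_i$ form a basis, $\Pi$ is injective on $G_0$, and the connection is (\ref{normal}). For another basis $e'$ as in the statement, the matrix $L'$ with columns $\Pi e_i'$ satisfies $L'|_{x=0}=\mathrm{Id}$ and $\partial_iL'=\tau L'C_i$. Thus $L'=\mathrm{Id}+O(\tau)$, which forces $L'=L$ and $e'=e$.
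\end{proof}

The canonical Frobenius type structure of $F$ is by definition the one read in the basis characterized in 2); see [Do, section 3.3]. So it exists, its matrix potential is $\Gamma_F$, and the class $e_1$ of $du/u$ is the flat homogeneous section $\omega$.

\section{Application: construction of Frobenius manifolds}

\subsection{Local setting}

By (C), we can choose $h_1,\dots,h_\mu\in K$ whose classes form a basis of $A_f$ and whose span contains $W$. Put $H=f+\sum z_ih_i$. By Proposition \ref{formal}, the formal map $\chi_H$ is invertible. Define
$$\Gcan=\Gamma_H\circ\chi_H^{-1}.$$
This is a matrix potential on $(E,0)$ whose primitive map is the identity. No lattice enters its definition. Every subdiagram deformation $F$ comes from $H$ by a linear substitution $z=\ell(x)$. Then $\Gamma_F=\Gamma_H\circ\ell$ and $\chi_F=\chi_H\circ\ell$, so that
\begin{equation}\label{restr}
\Gamma_F=\Gcan\circ\chi_F .
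\end{equation}

\begin{theorem}\label{main}
Let $g_1,\dots,g_r\in W$ be linearly independent, and suppose that together with $f$ they generate $A_f$. Let $F=f+\sum x_ig_i$.\\
$1)$ $\omega$ is pre-primitive for $\Gamma_F$.\\
$2)$ $\Gcan$ converges.\\
$3)$ Every deformation $\tilde\Gamma$ of $\Gamma_F$ equals $\Gcan\circ\chi_{\tilde\Gamma}$.\\
$4)$ $\Gamma_F$ has a universal deformation. The primitive map of any universal deformation is an isomorphism of Frobenius manifolds from its base onto $(E,0)$, equipped with the structure {\em (\ref{frob})} of $\Gcan$.
\end{theorem}

\begin{proof}
1) By Proposition \ref{formal}, (GC) is the generation hypothesis, and (IC) says that the $g_i$ are independent in $A_f$. The latter holds by (C).

2) Let $Y\subset E$ be a complement of the image of $d\chi_F(0)$. As $\chi_F$ is polynomial,
$$\psi(x,y)=\chi_F(x)+y$$
is a biholomorphism $(\cit^r\times Y,0)\to(E,0)$. By (\ref{restr}), $\Gcan\circ\psi$ is a deformation of the polynomial $\Gamma_F$, and its primitive map is $\psi$. It converges by Lemma \ref{CK} 2), and hence so does $\Gcan$.

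3) By (\ref{restr}), both sides are deformations of $\Gamma_F$ with primitive map $\chi_{\tilde\Gamma}$. Apply Lemma \ref{CK} 1).

4) Let $\tilde\Gamma$ be a convergent deformation. If $\tilde\Gamma=(\Gcan\circ\psi)\circ\phi$, applying both sides to $\omega$ gives $\phi=\psi^{-1}\circ\chi_{\tilde\Gamma}$. This $\phi$ does induce $\tilde\Gamma$, by 3), and it is the identity on $y=0$. So $\Gcan\circ\psi$ is universal. If $\tilde\Gamma$ is universal too, then $\phi$ is invertible, and so is $\chi_{\tilde\Gamma}$. By 3), $\tilde\Gamma$ becomes $\Gcan$ in the coordinate $\chi_{\tilde\Gamma}$.
\end{proof}

Theorem 1 follows, since every lattice leads to $\Gcan$. By 4), $\Gcan$ does not depend on the choice of $H$ either. The case $r=0$ is the one where multiplication by $f$ is regular, so that construction gives the same Frobenius structure.

\subsection{Globalization}

Let $g_1,\dots,g_\nu$ be a basis of $W$. We identify the parameter space of $F$ with $W$, so that $F_a=f+a$. Each $F_a$ is convenient and nondegenerate, with Newton polyhedron $\Delta$.

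To move the origin, we must recall what singles out the canonical basis ([DoSa, Appendix B], [DoSa2, section 5]). Let $V_\bullet$ be the Malgrange--Kashiwara filtration of $G^o$ at $\tau=0$. By [DoSa, Theorem 4.5], $V_\alpha\cap G_0^o$ is the space described in (B). The space $\bigoplus_{0\leq\alpha<1}\mathrm{gr}^V_\alpha G^o$ carries a monodromy, a Hodge filtration induced by the $\tau^pG_0^o$, and a real structure coming from $H^n(U,f^{-1}(t);\mathbb{R})$, $t\gg0$. These three data determine M. Saito's opposite filtration. There is a unique $\cit[\tau]$-lattice $G_\infty$, stable under $\tau\nabla_\tau$, such that the $\tau^pG_\infty$ induce this filtration. A canonical basis is a basis of $G_0^o\cap G_\infty$ which diagonalizes the residue at $\tau=0$.

\begin{lemma}\label{move}
For $a\in W$, the basis $e(a)$ is canonical for $F_a$, and in this basis the initial data of $F_a$ are $(E,R_{\Gamma_F}(a),B_\infty,\eta)$. The matrix potential of the deformation $x\mapsto F_{a+x}$ is $\Gamma_F(a+x)-\Gamma_F(a)$.
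\end{lemma}

\begin{proof}
By (\ref{conn}), $L$ solves the linear system $dL=\tau L\,d\Gamma_F$, which has polynomial coefficients. So $L$ is holomorphic and invertible for all $(x,\tau)\in W\times\cit$. In the bases $e(a)$ and $\varepsilon$, its value $L(a,\tau)$ is the matrix of the parallel transport from the Gauss--Manin system of $F_a$ to that of $f$. Near $\tau=0$, this transport is an isomorphism of meromorphic connections which matches the lattices spanned by $e(a)$ and $\varepsilon$. In particular it respects $V_\bullet$ and the monodromy. To see that $e(a)$ is canonical, we check that it respects the other two data.

{\em Hodge filtration.} Let $h\in K[\theta]$ have degree $\leq\alpha$. The transport of its class is $(\Pi h)(a)$, which is $[h]$ plus terms of degree $<\alpha$. Such classes fill $V_\alpha\cap G_0$, both for $F_a$ and for $f$. So the images of the two Brieskorn lattices in $\mathrm{gr}^V_\alpha$ correspond for every $\alpha$.

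{\em Real structure.} This is the classical horizontality of periods, and we check that the same cycles serve for all parameters. The real structure is dual to the one spanned by the periods $h\mapsto\int_\gamma e^{-\tau f}h\,du/u$, $\tau>0$. Here $\gamma$ is a real relative cycle of $(U,f^{-1}(t_0))$, $t_0\gg0$, prolonged by moving its boundary through the fibres $f^{-1}(t)$, $t\geq t_0$.

Give $U$ the complete metric $\sum|du_j/u_j|^2$, and put $\lambda=\sum|u^p|$, summed over the vertices of $\Delta$. Nondegeneracy gives $|df|\geq c\lambda$ outside a compact set, for some $c>0$. On the other hand $d\lambda$, $f$ and the derivatives of $f$ are $O(\lambda)$. Move the boundary along $X=\mathrm{grad}\,\mathrm{Re}f/|\mathrm{grad}\,\mathrm{Re}f|^2$. Then $Xf=1$, $X\lambda=O(1)$, and $X$ and its derivative are $O(1/\lambda)=O(1/t)$. Hence $\lambda=O(t)$ on $\gamma$, and by Gronwall's lemma the volume of $\gamma$ grows polynomially in $t$. Elements of $W$ are $O(\lambda^{1-\delta})$, so $F_x=t+O(t^{1-\delta})$ on $\gamma$, locally uniformly in $x$. Thus $\int_\gamma e^{-\tau F_x}h\,du/u$ converges for all $x$ and is the period of $F_x$ over a real cycle. It is horizontal, by differentiation under the integral. So the transport matches the real periods.

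It remains to identify the metric. By (\ref{pair}), the residue pairing of $e_i(x)$ and $e_j(x)$ equals $\eta(\varepsilon_i,\varepsilon_j)$ near $x=0$. By the estimates above, the critical points of $F_x$ stay in a compact set when $x$ is bounded. So this pairing is holomorphic on $W$, and therefore constant. The last assertion of the lemma follows from Proposition \ref{sub} 2), applied to $F_a$ and the basis $e(a+x)$.
\end{proof}

\begin{theorem}
The set $W^\circ$ is Zariski open. A neighbourhood of $W^\circ\times\{0\}$ in $W\times\cit^{\mu-\nu}$ carries a Frobenius structure whose germ at each point $(a,0)$, $a\in W^\circ$, is the canonical Frobenius structure of $F_a$.
\end{theorem}

\begin{proof}
By Lemma \ref{move} and Proposition \ref{formal}, $W^\circ$ is the locus where $\omega$ is cyclic for the polynomial matrices $\partial_i\Gamma_F$, so it is Zariski open. The same results, with (C) for $F_a$, show that $d\chi_F$ is injective everywhere.

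Write $E=E_{<1}\oplus Y$, where the summands are spanned by the $\varepsilon_i$ with $\alpha_i<1$ and $\alpha_i\geq1$ respectively. By (B) and (C), $\dim E_{<1}=\nu$. All the terms of $L\omega-\omega=[e^{-\tau g}-1]$ have negative degree, so $\chi_F$ takes its values in $E_{<1}$. Hence $\psi(x,y)=\chi_F(x)+y$ is a local biholomorphism $W\times Y\to E$.

For $a\in W^\circ$, let $\Gcan_a$ be the convergent matrix potential attached to $F_a$ by Theorem \ref{main}. On a small polydisc centred at $(a,0)$ in $W^\circ\times Y$, put
$$\tilde\Gamma=\Gamma_F(a)+\Gcan_a\circ\big(\psi-\psi(a,0)\big).$$
By Lemma \ref{move} and (\ref{restr}), $\tilde\Gamma$ is self-adjoint, satisfies the commutation relations of Definition \ref{defpot}, restricts to $\Gamma_F$ on $y=0$, and satisfies $-\tilde\Gamma\omega=\psi$. If two of these polydiscs meet, their intersection is connected and contains a point $(b,0)$. Lemma \ref{CK} 1), applied at $b$, shows that the two matrices agree on it. The matrices therefore glue, and $d\psi$ carries the resulting Frobenius type structure to the tangent bundle. The germ at $(a,0)$ is the Frobenius structure of $\Gcan_a$.
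\end{proof}

The germ at $(a,0)$ is the germ at the origin of the pull-back by $\rho_a$, so Theorem 2 is proved. Since $W^\circ$ is connected, the structure of $f$ determines all the others by analytic continuation.

\begin{remark}\label{rem}\em
In [Do, Theorem 2] it is assumed that, for one subdiagram deformation $F$, the $g_i$ generate the Jacobi algebra $A_F$ over $\cit[x]$. This puts the parameter space of $F$ inside $W^\circ$, but it does not force $W^\circ=W$. The second part of that theorem must therefore be read for those polynomials which have a lattice.

For example, let $f=v+(u^2-2u)/v+u^4+1/u$, for which $W=\langle1,u,u^2,u^3\rangle$. Take $g_1=(u-1)^2$ and $g_2=(u-1)^3$. Since $\partial_uF\equiv3$ modulo $u-1$, the element $u-1$ is a unit of $A_F$. As $A_F$ is finite over $\cit[x]$, a $\cit[x]$-subalgebra containing a unit of $A_F$ contains its inverse. So $g_1$ and $g_2$ generate $u^{\pm1}$, and then $v^{\pm1}$ through the relation $\partial_uF=0$. Yet $f-3u$ has no lattice, because $W$ does not separate its critical points $(1,\pm\sqrt{-1})$.
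\end{remark}

\end{document}
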